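\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\roman*)}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\mO}{\mathcal O}
\newcommand{\mF}{\mathcal F}
\newcommand{\mI}{\mathcal I}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
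\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator*{\Res}{Res}

\title{Hilbert Schemes of Points on Calabi--Yau 4-Folds\\ without Wall-Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bojko used wall-crossing to extend Park's theorem on tautological invariants of a projective Calabi--Yau 4-fold to all line bundles, and to compute the descendent integrals on its Hilbert schemes of points. We give direct proofs that start from the same theorem of Park.
\begin{enumerate}
\item The Cao--Kool conjecture follows in a few lines, because the invariants are polynomial in the line bundle.
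\item The descendent formula follows from one vanishing integral on the Quot scheme of $\mO_X^{\oplus2}$. So does the fact that the correct orientations are the point-canonical ones.
\end{enumerate}
The Segre, Nekrasov and Segre--Verlinde formulae are consequences. We do not need the assumption $H^2(\mO_X)=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a Calabi--Yau 4-fold, by which we mean a smooth connected complex projective 4-fold with a trivialization of $K_X$. The constructions of Borisov--Joyce \cite{BJ} and Oh--Thomas \cite{OT} give $H_n=\mathrm{Hilb}^n(X)$ a virtual class $[H_n]^\vir$ of complex dimension $n$. It depends on an orientation, but only up to sign, since $H_n$ is connected.

Cao--Kool \cite{CK} conjectured a formula for the tautological invariants of a line bundle $L$. Park \cite{Park} proved it when $L$ has a smooth connected divisor (see also Cao--Qu \cite{CQ}). Bojko \cite{Boj} combined Park's theorem with the wall-crossing conjecture of Gross--Joyce--Tanaka \cite{GJT} to obtain the general case and a formula for the virtual classes. The wall-crossing conjecture has since been proved by Bojko--Kuhn--Liu--Thimm \cite{BKLT}, building on \cite{Boj25}. To our knowledge this is the only existing proof of the two theorems below. We derive both of them from Park's theorem without wall-crossing.

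\paragraph{Tautological insertions}
Let $\mF$ be the universal quotient on $X\times H_n$ and $\pi$ the projection to $H_n$. Put $L^{[n]}=\pi_*(\mF\otimes L)$. We use the \emph{point-canonical orientations} of \cite{Boj}. At a configuration of distinct points they are products of the orientations of the single points, normalized by $[H_1]^\vir=-c_3(X)\cap[X]$. They are constructed in \S\ref{sec:or}.

\begin{theorem}\label{thm:CK}
Let $M(q)=\prod_{i>0}(1-q^i)^{-i}$. For the point-canonical orientations and every line bundle $L$ on $X$,
\[
\sum_{n\ge0}q^n\int_{[H_n]^\vir}c_n(L^{[n]})=M(-q)^{c_1(L)\cdot c_3(X)} .
\]
\end{theorem}

This is \cite[Thm.~3.1]{Boj}, without the wall-crossing hypothesis and without $H^2(\mO_X)=0$.

\paragraph{Descendent integrals}
Define a linear map $\tau:H^*(X)[z]\to H^*(H_n)$ by
\begin{equation}\label{eq:tau}
\tau(\gamma z^k)=k!\,\pi_*\Big(\gamma\cdot\big[\ch(\mF)\td(X)\big]_{k+4}\Big),
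\end{equation}
where $[-]_j$ is the component in $H^{2j}$. It preserves degrees if $\deg z=2$.

\begin{theorem}\label{thm:desc}
The following hold for the point-canonical orientations.
\begin{enumerate}
\item The integral of $\prod_i\tau(\gamma_iz^{k_i})$ over $[H_n]^\vir$ is zero if some $\gamma_i$ has degree at least $3$.
\item Let $f=\sum_is_i\gamma_iz^{k_i}$, with $\gamma_i$ of even degree and formal variables $s_i$. Then
\begin{equation}\label{eq:main}
\sum_{n\ge0}q^n\int_{[H_n]^\vir}e^{\tau(f)}
=\exp\Big(\sum_{m>0}\sum_{l|m}\frac{(-q)^m}{l^2}\,[z^{m-1}]\int_Xc_3(X)\,e^{mf}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

When $H^1(\mO_X)=0$, this determines all descendent integrals and is \cite[Thm.~4.1]{Boj}. In the notation used there, $y_j/j$ is the coefficient of $z^j$ in $f$, and $u_{v,k}$ is the coefficient of $\gamma_vz^{k-1}$, where $\gamma_v\in H^2(X)$ is dual to $v$. For arbitrary $X$, the theorem gives the integrals of multiplicative genera computed in \cite{Boj}, as we show in \S\ref{sec:series}.

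\paragraph{The argument}
The coefficients on both sides of the Cao--Kool formula are polynomials in $c_1(L)$. By Park's theorem their squares agree on a Zariski dense set, so they agree up to one sign for each $n$. This proves the conjecture as Cao and Kool stated it (\S\ref{sec:CK}).

To identify the signs and compute descendents, we use that the Quot scheme of length $n$ quotients of $\mO_X^{\oplus2}$ has virtual dimension $2n$. Insertions of smaller degree integrate to zero, and localization turns this into a quadratic relation between Hilbert schemes (\S\ref{sec:quot}). The right side of \eqref{eq:main} satisfies the same relation by the residue theorem. The relation determines the $n$th term from the earlier ones up to a constant and a linear form on $H^2(X)$, and \S\ref{sec:CK} forces these to vanish (\S\ref{sec:desc}).

Apart from Park's theorem, we use only the foundations of Oh--Thomas theory. No vertex algebras or invariants of strictly semistable sheaves appear. Nor do we need the orientability theorem of \cite{CGJ}, which was corrected in \cite{JU}.

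\paragraph{Relation to earlier work}
Formula \eqref{eq:main} is due to Bojko, as is the idea of detecting a wrong orientation by taking powers of a very ample line bundle \cite[\S3.2]{Boj}. Marian--Oprea--Pandharipande \cite{MOP} derived recursions for Hilbert schemes of surfaces from rank two Quot schemes. Spaces with two framings also occur in Mochizuki \cite{Moc} and Joyce \cite{Joy}. Passing to an affine bundle to obtain a symmetric obstruction theory is an idea of Kuhn--Liu--Thimm \cite{KLT}, developed for 4-folds in \cite[\S2]{BKLT}. The case we need can be written down by hand, and we include it. The centred descendents of \S\ref{sec:desc} are weight zero insertions in the sense of \cite{Boj,BLM}. What we add is the polynomiality argument and the observation that a single relation suffices (Lemma~\ref{lem:rigid}).

\section*{Notation}
Cohomology and Chow groups have rational coefficients. Degrees of cohomology classes are real, and dimensions are complex.
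\begin{center}
\begin{tabular}{p{3cm}p{10.5cm}}
$c_3$ & The class $c_3(X)$.\\
$[z^n]$ & The coefficient of $z^n$.\\
$\RHom$ & $R\pi_*R\mathcal Hom$, for families of sheaves on $X$.\\
$V$ & The rank $n$ vector bundle $\pi_*\mF$.\\
$\langle\phi\rangle_n$ & The integral of $\phi$ over $[H_n]^\vir$, with $[H_0]^\vir$ the class of a point.\\
$P_n(x)$ & $[q^n]M(-q)^x$. It has degree exactly $n$, and $P_n(0)=0$ for $n>0$.
\end{tabular}
\end{center}

\section{Cao--Kool conjecture}\label{sec:CK}

Our enumerative input is the same as that of \cite{Boj}.

\begin{theorem}[{Park \cite[Cor.~0.3]{Park}}]\label{thm:park}
If $L=\mO_X(D)$ for a smooth connected divisor $D$, then $\langle c_n(L^{[n]})\rangle_n=P_n(c_1(L)\cdot c_3)$ for some orientation of $H_n$, which may depend on $D$.
\end{theorem}

\begin{proposition}\label{prop:poly}
Fix an orientation of $H_n$. There is a sign $\eta_n$ such that
\[
\langle c_n(L^{[n]})\rangle_n=\eta_nP_n\big(c_1(L)\cdot c_3\big)\qquad\text{for all line bundles }L .
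\]
\end{proposition}

\begin{proof}
Put $\ell=c_1(L)$. Grothendieck--Riemann--Roch gives $\ch(L^{[n]})=\pi_*\big(e^\ell\ch(\mF)\td(X)\big)$. So the left side is a polynomial function $I_n(\ell)$ on $\mathrm{NS}(X)_\QQ$. By Bertini's theorem and Theorem~\ref{thm:park}, the polynomial
\[
\big(I_n(\ell)-P_n(\ell\cdot c_3)\big)\big(I_n(\ell)+P_n(\ell\cdot c_3)\big)
\]
vanishes at every very ample class. These classes are Zariski dense: they contain a basis of $\mathrm{NS}(X)_\QQ$ and all its combinations with positive integer coefficients. Hence one of the two factors is identically zero.
\end{proof}

Reversing the orientation whenever $\eta_n=-1$ proves \cite[Conj.~1.2]{CK}, with one choice of orientations for all $L$.

\section{A relation from Quot schemes}\label{sec:quot}

The goal of this section is Proposition~\ref{prop:rel}. The Quot scheme of $\mO_X^{\oplus 2}$ has no evident symmetric obstruction theory, so we construct one on an affine bundle over it. We then orient it and localize.

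\subsection{Oh--Thomas classes}\label{sec:OT}

We recall what we need from \cite[\S\S3--4]{OT} and \cite[\S1]{Park}. A \emph{symmetric complex} on a quasi-projective scheme $Y$ is a perfect complex $\bS$ of even rank and tor-amplitude $[-1,1]$ with a non-degenerate symmetric form $\bS\otimes\bS\to\mO_Y$. We have shifted degrees, so that $T^\vir=\bS[-1]$. It is represented by a self-dual complex of vector bundles $B\to E\to B^*$. If $\bar B_y$ is the image of $B_y$ in $E_y$, then
\[
\Ob_y:=H^0(\bS|_y)=\bar B_y^\perp/\bar B_y .
\]
Orientations are sections of the double cover defined by $(\det\bS)^{\otimes2}\cong\mO_Y$. An orientation declares one of the two families of maximal isotropic subspaces of $E_y$, and hence of $\Ob_y$, to be positive. On a connected scheme it is determined by the orientation of a single $\Ob_y$.

An obstruction theory $\bS^\vee[1]\to\mathbb L_Y^{\ge-1}$ defines a cone $C\subset E$. If $C$ is isotropic and $\bS$ is oriented, then $[Y]^\vir=\sqrt{0^!_E}\,[C]$ is a class of dimension $-\frac12\rk\bS$. It is independent of the representative of $\bS$ and compatible with products and open restrictions. For smooth $Y$ it equals $\sqrt e(\Ob)\cap[Y]$.

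If the data are $\CC^*$-equivariant, the fixed part of $\bS$ defines a virtual class on each component $Z$ of the fixed locus. The localization formula \cite[Thm.~7.1]{OT}, \cite[Prop.~A.5]{Park} states that
\begin{equation}\label{eq:loc}
[Y]^\vir=\sum_Z\iota_*\frac{[Z]^\vir}{\mathsf e_Z},\qquad
\mathsf e_Z=\frac{e(B^\mov)}{\sqrt e(E^\mov)}=\pm e(N^+).
\end{equation}
Here $N^+$ is the part of $T^\vir|_Z$ of positive weight, and $E|_Z=E^{\rm fix}\oplus E^\mov$ as oriented bundles.

The sign can be read off at any $y\in Z$ where $\CC^*$ acts trivially on $\Ob_y$. There $\bar B_y^\mov\subset E_y^\mov$ is maximal isotropic, and we orient $E^\mov$ so that it is positive. Then $Y$ and $Z$ induce the same orientation on $\Ob_y$, and
\begin{equation}\label{eq:sign}
\mathsf e_Z|_y=e(B_y^\mov)/e(\bar B_y^\mov)=e\big((T_yY)^\mov\big).
\end{equation}

\subsection{Obstruction theories}\label{sec:obs}

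Let $Q$ be the Quot scheme of length $n$ quotients of $\mO_X^{\oplus r}$, with $\CC^*$ acting diagonally on $\mO_X^{\oplus r}$. Let $0\to\mI\to\mO^{\oplus r}\to\mF\to0$ be the universal sequence and $\partial:\mF\to\mI[1]$ its class. Put
\[
\bT=\RHom(\mI,\mF)[1],\qquad \bM=\RHom(\mF,\mF)[2],\qquad W=\RHom(\mO^{\oplus r},\mF).
\]
Then $W$ is a vector bundle of rank $rn$, and there is a triangle
\begin{equation}\label{eq:tri}
W[1]\to\bT\xrightarrow{\,u\mapsto u\partial\,}\bM\xrightarrow{\ \kappa\ }W[2].
\end{equation}
Serre duality gives $\bM$ a non-degenerate symmetric form, which we pull back to $\bT$. By cyclicity of the trace, the result agrees up to a universal sign with the pullback of the Serre form on $\RHom(\mI,\mI)[2]$ along $u\mapsto\partial u$. We choose the sign of the form on $\bM$ so that the two agree.

The reduced Atiyah class gives the usual equivariant obstruction theory $\bT^\vee[1]\to\mathbb L_Q$. It is compatible with pullbacks and direct sums, and its compositions with $\partial$ are the Atiyah classes of $\mI$ and $\mF$ up to sign \cite{Gil,Kuhn}. Thus it is induced from the stack of zero-dimensional sheaves, over which $Q$ is smooth, being open in the total space of $W$.

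The intrinsic normal cone of $Q$ is isotropic, for the same reason as in \cite[Prop.~4.3]{OT}. Indeed, the derived stack of sheaves is $(-2)$-shifted symplectic \cite{PTVV}. By the Darboux theorem \cite[Thm.~2.10]{BBBJ}, it has smooth charts that are zero loci of isotropic sections of orthogonal bundles, compatibly with the obstruction theory and its quadratic form. The normal cone of such a chart is a limit of graphs of multiples of the section, so it is isotropic. This property is local in the smooth topology.

\begin{definition}
A \emph{completion} of a complex $\bT$ with a symmetric form is a form-preserving map $i:\bT\to\bS$ to a symmetric complex, whose cone is $K[-1]$ for a vector bundle $K$.
\end{definition}

A completion does not change $H^{-1}$ and $H^0$ of the fibres, nor the truncation of $\bT^\vee[1]$ to degrees $\ge-1$. It therefore inherits the obstruction theory and its isotropy.

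\begin{lemma}\label{lem:compl}
Let $Y$ be an affine scheme.
\begin{enumerate}
\item Any two completions of a complex on $Y$ are isometric, compatibly with the maps from that complex.
\item The pullback of $\bT$ along a map $Y\to Q$ has a completion of rank $-2rn$ whose orientation cover is isomorphic to that of $\bM$. It can be chosen equivariant if the map is.
\item If $r=1$, the pullback of $\bT\to\RHom(\mI,\mI)_0[2]$ to $Y$ is a completion.
\end{enumerate}
\end{lemma}

The trace-free complex in iii) is the one that defines $[H_n]^\vir$.

\begin{proof}
We use throughout that vector bundles on $Y$ are projective.

i) Let $\bT\xrightarrow{i}\bS\xrightarrow{p}K[-1]$ and $\bT\xrightarrow{i'}\bS'\to K'[-1]$ be completions, and identify $\bS,\bS'$ with their duals. Since $\Hom(K[-2],\bS')=0$, there is $g:\bS\to\bS'$ with $gi=i'$. The map $i'^\vee g-i^\vee$ vanishes on $\bT$, so it equals $up$ for some $u:K[-1]\to\bT^\vee$. Since $\Ext^3(K,K'^*)=0$, we can write $u=i'^\vee u'$. After replacing $g$ by $g-u'p$ we have
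\[
gi=i',\qquad g^\vee i'=i .
\]
The self-adjoint map $\beta=g^\vee g-1$ now satisfies $\beta i=0$, so $\beta=vp$ for some $v$. Then $\beta^2=p^\vee v^\vee vp=0$, because $v^\vee v\in\Ext^2(K,K^*)=0$. Hence $g(1-\beta/2)$ preserves the forms and carries $i$ to $i'$.\footnote{A unipotent correction of this kind, and the scaling deformations of \S\ref{sec:or}, are also used by Liu \cite[Prop.~2.8]{Liu} for local 4-folds.} It is an isomorphism on $H^{-1}$ and $H^0$ of every fibre, and by duality also on $H^1$.

ii) Represent $\bM$ by vector bundles $M^{-2}\to\dots\to M^2$, and its form by a symmetric chain map. Represent $\kappa^\vee:W^*[-2]\to\bM^\vee\cong\bM$ by $k:W^*\to M^2$. The adjoint $k^*:M^{-2}\to W$ then represents $\kappa$. Let $\bS$ be the complex
\[
M^{-2}\xrightarrow{(d,k^*)}M^{-1}\oplus W\xrightarrow{(d,0)}M^0\xrightarrow{(d,0)}M^1\oplus W^*\xrightarrow{(d,\pm k)}M^2 .
\]
Give it the sum of the form on $M^\bullet$ and the pairing of $W$ with $W^*$, choosing the sign so that this is a chain map.

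By \eqref{eq:tri}, the subcomplex obtained by omitting $W^*$ is $\bT$ with its form. The filtration $W[1]\subset\bT\subset\bS$ has graded pieces $W[1]$, $\bM$, $W^*[-1]$. So the form is non-degenerate, and the rank and the orientation cover are as claimed. At each point $\Hom(F,F)\to\Hom(\mO^{\oplus r},F)$ is injective. Thus $H^{-2}(\bS|_y)=0$, and dually $H^2(\bS|_y)=0$. All choices can be made equivariantly since $\CC^*$ is reductive.

iii) Apply the octahedral axiom to $\RHom(\mO,\mO)\to\RHom(\mI,\mI)\to\RHom(\mI,\mO)$. It identifies the cone with $\RHom(\mF,\mO)[3]=V^*[-1]$.

It remains to show that the trace part $\tr(\partial u)=\pm\tr(u\partial)$ does not contribute to the form. The trace $\RHom(\mF,\mF)\to H^*(\mO_X)\otimes\mO_Y$ is Serre dual to $\alpha\mapsto\alpha\cdot\mathrm{id}_\mF$. For $\alpha\in H^j(\mO_X)$ with $j>0$, this class comes from $H^j(X\times Y,\mathcal Hom(\mF,\mF))$, which is zero because the support of $\mF$ is affine. So the trace takes values in $H^4(\mO_X)[-4]\otimes\mO_Y$, which is isotropic.
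\end{proof}

To apply the lemma we use Jouanolou's trick. Embed $Q$ equivariantly in a projective space, let $P$ be the dual projective space, and put
\[
\tQ=\{(y,\lambda)\in Q\times P:\lambda(y)\ne0\}.
\]
This is the complement of an ample divisor, so it is affine. The projection $p:\tQ\to Q$ is a torsor under a vector bundle, so $p^*$ is an isomorphism on equivariant Chow groups. From now on $\bS$ is the completion on $\tQ$ given by Lemma~\ref{lem:compl} ii).

\subsection{Point-canonical orientations}\label{sec:or}

At a quotient supported at $n$ distinct points $x_i$, we have the orthogonal decomposition
\[
\Ob=\bigoplus_i\Ext^2(\mO_{x_i},\mO_{x_i})=\bigoplus_i\Lambda^2T_{x_i}X .
\]
Orient $\Lambda^2T_xX$ so that $\Lambda^2\Pi$ is positive for every hyperplane $\Pi\subset T_xX$. We call the sum of these the \emph{product orientation}.

\begin{lemma}\label{lem:or}
The scheme $Q$ is connected, and $\bS$ has a unique orientation that is the product orientation at all such quotients. For $r=1$ it descends to an orientation of $H_n$.
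\end{lemma}

\begin{proof}
Let $\Phi$ be the reduced fibre of the support map $Q\to\Sym^nX$ over $\sum n_ix_i$. It is a product of punctual Quot schemes. Each of these is the fixed locus of the unipotent group $1+\mathfrak m_{x_i}$ on a Grassmannian of $(\mO/\mathfrak m_{x_i}^n)^{\oplus r}$. Hence $\Phi$ is connected \cite[Prop.~2.1]{Fog}, and so is $Q$.

Choose formal coordinates at each $x_i$ and multiply their action on $\mF|_\Phi$ by $s\in\CC$. This deforms $\mF|_\Phi$ to $\bigoplus_i\mO_{x_i}\boxtimes V_i$, for vector bundles $V_i$ on $\Phi$. The latter family is pulled back from the simply connected stack $\prod_iB\mathrm{GL}_{n_i}$. So the orientation cover of $\bM$ is trivial on $\Phi$.

The support map is proper with connected fibres, so this cover descends to $\Sym^nX$ (compare \cite[\S2.1]{KR}). By Lemma~\ref{lem:compl} ii), the orientation cover of $\bS$ descends as well. The product orientation is a section of it over the locus of distinct points, and this section extends uniquely because $\Sym^nX$ is normal. The last claim follows from Lemma~\ref{lem:compl} i) and iii), since $p$ has connected fibres.
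\end{proof}

If $\xi_1,\dots,\xi_4$ are the Chern roots of $TX$, then $\sum\xi_i=0$ gives
\begin{equation}\label{eq:H1}
[H_1]^\vir=\sqrt e(\Lambda^2TX)=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)=-c_3 .
\end{equation}
Up to sign, this computation is due to Cao--Leung \cite{CL}.

\begin{remark}
Let us check that these are the orientations of \cite[Def.~2.5]{Boj}, which are generated from those of $\mO_X$ and $\mO_x$ by direct sums. For a reduced subscheme $Z=\{x_1,\dots,x_n\}$ and $s\in\CC$, put $I_s=[\mO_X\xrightarrow{s}\mO_Z]$. The orientation of \cite{Boj} at $I_1$ is transported along $s$ from the direct sum orientation at $I_0=\mO_X\oplus\bigoplus_i\mO_{x_i}[-1]$.

The complex of sheaves $R\mathcal Hom(I_s,I_s)_0$ is supported on $Z$. So throughout the family, $\RHom(I_s,I_s)_0$ is the orthogonal sum of the complexes attached to the single points, each of even rank. At $s=0$ the direct sum orientation is the product of the one-point orientations, because $\RHom(\mO_{x_i},\mO_{x_j})=0$ for $i\neq j$. The same is therefore true at $s=1$.

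Only the convention for one point remains, and reversing it replaces $q$ by $-q$. Our choice \eqref{eq:H1} agrees with \cite{Boj}, where it is the case $n=1$ of the assumed wall-crossing formula.
\end{remark}

\subsection{Localization}

Let $\bD$ be the free graded-commutative algebra on $H^*(X)[z]$, with generators written $\tau(f)$. By \eqref{eq:tau}, its elements define classes on the base of any family of zero-dimensional sheaves. Define algebra homomorphisms $\phi\mapsto\phi^+$ and $\Delta:\bD\to\bD\otimes\bD$ by
\[
\tau(f)^+=\tau\big(f(z+1)\big),\qquad \Delta\tau(f)=\tau(f)^+\otimes1+1\otimes\tau(f).
\]
On $H_a\times H_b$ the subscripts $1,2$ refer to the two factors, and $\Theta=\RHom(\mF_2,\mF_1)$.

\begin{proposition}\label{prop:rel}
If $\phi\in\bD$ is homogeneous of degree less than $4n$, then
\begin{equation}\label{eq:rel}
\sum_{a+b=n}(-1)^b\int_{[H_a]^\vir\times[H_b]^\vir}\frac{\Delta\phi\cdot c(\Theta)}{c(V_1)\,c(V_2^*)}=0 .
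\end{equation}
\end{proposition}

\begin{proof}
Let $\mathbf t$ be the standard character of $\CC^*$ and $t=c_1(\mathbf t)$. Take $Q$ to be the Quot scheme of $\mO_X\mathbf t\oplus\mO_X$. Its fixed components are $Z=H_a\times H_b$ for $a+b=n$, and $\mF|_Z=\mF_1\mathbf t\oplus\mF_2$.

Since $\tQ$ is open in $Q\times P$, the complex $\bS\oplus T_P[1]\oplus\Omega_P[-1]$ is an isotropic symmetric obstruction theory on it. We orient it by Lemma~\ref{lem:or}. Define an equivariant class $[Q]^\vir$ of dimension $2n$ by $p^*[Q]^\vir=[\tQ]^\vir$.

The fixed locus $\widetilde Z$ of $\tQ$ over $Z$ is an affine scheme, open in $Z\times P^{\CC^*}$. It is an affine subbundle of $p^{-1}(Z)\to Z$ with normal bundle $T_P^\mov$. The fixed part of $\bT|_Z$ is the orthogonal sum of the complexes $\bT$ of $H_a$ and $H_b$. By Lemma~\ref{lem:compl} i) and iii), the fixed part of $\bS|_{\widetilde Z}$ is therefore the sum of the two trace-free complexes.

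At a quotient with $n$ distinct points, $\CC^*$ acts trivially on $\Ob$, which has the product orientation. With the convention of \S\ref{sec:OT}, it follows that $[\widetilde Z]^\vir$ is the pullback of $[H_a]^\vir\times[H_b]^\vir$.

In K-theory $\bS[-1]=W+W^*-\RHom(\mF,\mF)$, whose part of positive weight is $(V_1+V_2^*-\Theta)\mathbf t$. Hence
\[
\mathsf e_{\widetilde Z}=e(T_P^\mov)\,\frac{e(V_1\mathbf t)\,e(V_2\mathbf t^{-1})}{e(\Theta\mathbf t)} .
\]
The sign is correct by \eqref{eq:sign}: at distinct points $\Theta=0$, and the moving part of the tangent space of $Q$ is $V_1\mathbf t\oplus V_2\mathbf t^{-1}$.

Now apply \eqref{eq:loc} to $\tQ$. Restriction from $p^{-1}(Z)$ to $\widetilde Z$ is an isomorphism on Chow groups. By the self-intersection formula, pushing forward from $\widetilde Z$ to $p^{-1}(Z)$ therefore cancels the factor $e(T_P^\mov)$. We obtain
\[
[Q]^\vir=\sum_{a+b=n}\iota_*\Big(\frac{e(\Theta\mathbf t)}{e(V_1\mathbf t)\,e(V_2\mathbf t^{-1})}\cap\big([H_a]^\vir\times[H_b]^\vir\big)\Big).
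\]
The support of a family of zero-dimensional sheaves is finite over the base, so $\ch_j$ of the family vanishes for $j<4$. Thus $\tau(f)$ restricts on $Z$ to $\tau(f(z+t))\otimes1+1\otimes\tau(f)$. The equivariant integral of $\phi$ over $[Q]^\vir$ has negative degree and $Q$ is proper, so it is zero. Setting $t=1$ gives \eqref{eq:rel}.
\end{proof}

\section{Virtual classes of Hilbert schemes of points}\label{sec:desc}

We first show how much of $\langle-\rangle_n$ is determined by the term $a=n$ of \eqref{eq:rel}. Both theorems then follow by induction on $n$.

\subsection{Centred descendents}

Let $\bJ\subset\bD$ be the ideal generated by the $\tau(\gamma z^k)$ with $\deg\gamma\ge3$. Let $\bB\subset\bD$ be the subalgebra generated by those with $\deg\gamma\in\{0,2\}$. We allow infinite sums of increasing degree.

Grothendieck--Riemann--Roch gives $\ch(\alpha^{[n]})=\tau(\ch(\alpha)e^z)$ for a K-theory class $\alpha$ on $X$. We use this to regard tautological classes as elements of $\bD$. If $g(0)=1$, the multiplicative genus of the power series $g$ then satisfies
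\begin{equation}\label{eq:genus}
g(\alpha^{[n]})\equiv\exp\tau\Big(\rk(\alpha)\log g(z)+c_1(\alpha)\frac{g'(z)}{g(z)}\Big)\mod\bJ .
\end{equation}
For $\alpha=\mO_X$ this is an equality, so $c(V)=e^{\tau(\log(1+z))}$ and $c(V^*)=e^{\tau(\log(1-z))}$.

The K\"unneth components of $\ch(\mF)$ along $H^{<6}(X)$ are elements of $\bJ$, and the product of two classes in $H^{\ge6}(X)$ is zero. So Grothendieck--Riemann--Roch also gives
\begin{equation}\label{eq:theta}
\ch(\Theta)\in\bJ\otimes\bD+\bD\otimes\bJ .
\end{equation}

Fix $n\ge2$ and impose the relation $\tau(1)=n$, which holds on $H_n$. Put
\[
h=\frac{\tau(z)}n=\frac{c_1(V)}{n},\qquad \bar\tau(\gamma z^k)=\sum_j\binom kj(-h)^{k-j}\tau(\gamma z^j).
\]
Then $h^+=h+1$ and $\bar\tau(\gamma z^k)^+=\bar\tau(\gamma z^k)$. Moreover $\bar\tau(1)=n$ and $\bar\tau(z)=0$, and for a scalar power series $g$ we have Taylor's formula
\begin{equation}\label{eq:taylor}
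\tau\big(\gamma g(z)\big)=\sum_{j\ge0}\frac{g^{(j)}(h)}{j!}\,\bar\tau(\gamma z^j).
\end{equation}
Call a monomial in the $\bar\tau(\gamma z^k)$, with $\gamma$ homogeneous, \emph{centred}. By \eqref{eq:taylor}, each of $\bJ$ and $\bB$ is spanned by the elements $\mu h^m$, where $\mu$ is a centred monomial belonging to it.

\begin{lemma}\label{lem:rigid}
Let $N$ be $\bJ$ or $\bB$. Let $\delta$ be a linear form on $N$ that vanishes outside degree $2n$ and satisfies
\begin{equation}\label{eq:lin}
\delta\big(\phi^+/c(V)\big)=0\qquad\text{for all $\phi\in N$ of degree }2n+2 .
\end{equation}
Then $\delta(\mu h^m)=0$ for all $m$ and all centred monomials $\mu\in N$ of degree greater than $2$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample with $\deg\mu=2k$ maximal. Then $k\ge2$ and $m=n-k$. By \eqref{eq:taylor}, $c(V)\equiv(1+h)^n$ modulo the elements $\bar\tau(z^j)$ with $j\ge2$. By maximality, $\delta$ kills every term containing both $\mu$ and one of these elements. Taking $\phi=\mu h^{m+1}$ in \eqref{eq:lin} therefore gives
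\[
0=\delta\big(\mu(1+h)^{1-k}\big)=\binom{1-k}{m}\delta(\mu h^m).
\]
The binomial coefficient is non-zero because $1-k<0$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:CK} and \ref{thm:desc}}

Let $n\ge2$ and $\deg\phi=2n+2$. Then Proposition~\ref{prop:rel} applies. The term $a=0$ of \eqref{eq:rel} vanishes for degree reasons, and the term $a=n$ is $\langle\phi^+/c(V)\rangle_n$.

\medskip\noindent\emph{Step 1: the integrals vanish on $\bJ$.}
For $n\le1$ this holds for degree reasons. Let $n\ge2$ and let $\phi\in\bJ$ have degree $2n+2$. Since $\Delta\phi\in\bJ\otimes\bD+\bD\otimes\bJ$, the terms of \eqref{eq:rel} with $0<a<n$ vanish by induction. So $\langle-\rangle_n$ satisfies \eqref{eq:lin} on $\bJ$. All centred monomials in $\bJ$ have degree greater than $2$, so Lemma~\ref{lem:rigid} proves Theorem~\ref{thm:desc} i).

By \eqref{eq:theta} we may now drop $c(\Theta)$ from \eqref{eq:rel}. For $\phi\in\bB$ of degree less than $4n$ we get
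\begin{equation}\label{eq:rel2}
\sum_{a+b=n}(-1)^b\big(\langle-\rangle_a\otimes\langle-\rangle_b\big)\Big(\frac{\Delta\phi}{c(V)\otimes c(V^*)}\Big)=0 .
\end{equation}

\medskip\noindent\emph{Step 2: the proposed formula satisfies the same relation.}
Classes $\gamma_i$ of degree at least $4$ affect neither side of \eqref{eq:main}, so we assume $\deg\gamma_i\in\{0,2\}$. Define linear forms $\Lambda_n$ on $\bB$ by declaring $\sum_nq^n\Lambda_n(e^{\tau(f)})$ to be the right side of \eqref{eq:main}.

Give $s_i$ the weight $\deg(\gamma_iz^{k_i})$ and put $\psi_m(z)=\int_Xc_3\,e^{mf}$. The coefficient of $z^k$ in $\psi_m$ has weight $2k+2$, so $\Lambda_n$ vanishes outside degree $2n$. Adding a constant $s$ to $f$ replaces $q$ by $e^sq$, so $\Lambda_n$ respects the relation $\tau(1)=n$.

Replace $\langle-\rangle$ by $\Lambda$ on the left side of \eqref{eq:rel2}, take $\phi=e^{\tau(f)}$, and sum over $n$ with weights $q^n$. We get the product of two copies of the right side of \eqref{eq:main}. One is evaluated at $q$ and $f(z+1)-\log(1+z)$, the other at $-q$ and $f(z)-\log(1-z)$. This product is
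\[
\exp\Big(\sum_{m>0}\sum_{l|m}\frac{(-q)^m}{l^2}\Big(\Res_{z=1}+\Res_{z=0}\Big)\frac{\psi_m(z)\,dz}{z^m(z-1)^m}\Big).
\]
By the residue theorem, the term $z^k$ of $\psi_m$ contributes only if $k\ge2m-1$, and then its weight is at least $4m$. So the coefficient of $q^n$ has no terms of weight less than $4n$. This is \eqref{eq:rel2} for $\Lambda$.

Extend $\Lambda_n$ by zero on $\bJ$, and let $\ell=c_1(L)$. By \eqref{eq:genus}, $c(L^{[n]})$ corresponds to $f=\log(1+z)+\ell/(1+z)$, for which $\psi_m=m(\ell\cdot c_3)(1+z)^{m-1}$. Since $\log M(q)=\sum_m\sum_{l|m}ml^{-2}q^m$, we obtain
\begin{equation}\label{eq:modelCK}
\Lambda_n\big(c(L^{[n]})\big)=P_n(\ell\cdot c_3).
\end{equation}

\medskip\noindent\emph{Step 3: $\langle-\rangle_n=\Lambda_n$ on $\bB$.}
This is clear for $n=0$. On $H_1=X$ the class $\ch(\mF)\td(X)$ is that of the diagonal, so $\tau(f)=f|_{z=0}$ and the claim is \eqref{eq:H1}.

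Let $n\ge2$, assume the claim for smaller $n$, and put $\delta=\langle-\rangle_n-\Lambda_n$. Subtracting the two versions of \eqref{eq:rel2} shows that $\delta$ satisfies \eqref{eq:lin}. The centred monomials in $\bB$ of degree at most $2$ are the constants and the $\tau(\gamma)$ for $\gamma\in H^2(X)$. By Lemma~\ref{lem:rigid}, it remains to prove the vanishing of
\[
\delta(h^n)\qquad\text{and}\qquad\lambda(\gamma):=\delta\big(\tau(\gamma)h^{n-1}\big).
\]
Modulo centred monomials of degree greater than $2$, formula \eqref{eq:taylor} gives
\[
c(L^{[n]})\equiv(1+h)^n+\tau(\ell)(1+h)^{n-1}.
\]
Apply $\delta$, and use Proposition~\ref{prop:poly} and \eqref{eq:modelCK}. For every line bundle $L$ we find
\[
(\eta_n-1)P_n(\ell\cdot c_3)=\delta(h^n)+\lambda(\ell).
\]
As a polynomial in $\ell$, the left side is either zero or of degree $n\ge2$, while the right side has degree at most $1$. So both are zero. Thus $\delta(h^n)=0$ and $\lambda$ vanishes on divisor classes.

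If $H^2(\mO_X)=0$, divisor classes span $H^2(X)$ and we are done. In general $\lambda$ is the pairing with a rational algebraic 1-cycle, because $[H_n]^\vir$, $\ch(\mF)$ and $c_3$ are algebraic. Numerical and homological equivalence agree for 1-cycles \cite{Lie}, so again $\lambda=0$. This proves Theorem~\ref{thm:desc}, and \eqref{eq:modelCK} gives Theorem~\ref{thm:CK}.\qed

\section{Computing the generating series}\label{sec:series}

We finish by recovering the closed formulae of \cite{Boj}, using Lagrange inversion as is done there. For a power series $A$ with $A(0)=1$, Bojko's universal transformation is
\[
U(A)=\prod_{n>0}\prod_{k=1}^nA\big(-e^{2\pi ik/n}q\big)^{-n}
=\exp\Big(-\sum_{m>0}\sum_{l|m}\frac{m^2}{l^2}\big([q^m]\log A\big)(-q)^m\Big).
\]
We follow the sign of the exponent used in the introduction of \cite{Boj}.

\begin{corollary}
Let $g_0,\dots,g_N$ be power series with invertible constant terms. Let $\alpha_1,\dots,\alpha_N$ be K-theory classes on $X$, with $a_i=\rk\alpha_i$ and $d_i=c_1(\alpha_i)\cdot c_3$. Put $G(z)=g_0(z)g_0(-z)\prod_{i\ge1}g_i(z)^{a_i}$, and let $w(q)$ solve $w=qG(w)$. Then
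\[
\sum_{n\ge0}q^n\Big\langle g_0(T^\vir)\prod_{i\ge1}g_i(\alpha_i^{[n]})\Big\rangle_n=\prod_{i\ge1}U\Big(\frac{g_i(0)}{g_i(w)}\Big)^{d_i}.
\]
\end{corollary}

\begin{proof}
After rescaling $q$ we may assume that all $g_i(0)=1$. In K-theory we have $T^\vir=V+V^*-\RHom(\mF,\mF)$. As in \eqref{eq:theta}, the Chern character of the last term lies in $\bJ$. By \eqref{eq:genus}, the integrand is congruent modulo $\bJ$ to $e^{\tau(f)}$ with $f=\log G+\sum_ic_1(\alpha_i)g_i'/g_i$. Lagrange inversion gives
\[
[z^{m-1}]\int_Xc_3\,e^{mf}=m\sum_id_i\,[z^{m-1}]\frac{g_i'}{g_i}G^m=m^2\sum_id_i\,[q^m]\log g_i(w).
\]
Substitute this into \eqref{eq:main}.
\end{proof}

The following three cases are \cite[Thms.~1.2, 1.3 and 1.5]{Boj}. The last two use the Riemann--Roch formula $\chi(\widehat\mO^\vir\otimes A)=\langle\sqrt{\td}(T^\vir)\ch(A)\rangle_n$ of \cite[Thm.~6.1]{OT}, for which $g_0(z)g_0(-z)=z/(e^{z/2}-e^{-z/2})$.

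\paragraph{Segre series}
Taking $g_0=1$ and $g_i=(1+t_iz)^{-1}$ gives
\[
\prod_iU(1+t_iw)^{d_i},\qquad q=w\prod_i(1+t_iw)^{a_i}.
\]
For one class $\alpha$ and $t_1=1$, call this $R(\alpha;q)$. The Fuss--Catalan series is determined by $\mathscr B_r=1+q\mathscr B_r^r$. So $1+w$ equals $\mathscr B_{a+1}(-q)^{-1}$ for $a\ge0$, and $\mathscr B_{-a}(q)$ for $a<0$.

\paragraph{Nekrasov genus}
Take $g_i=y_i^{1/2}e^{-z/2}-y_i^{-1/2}e^{z/2}$ and suppose $\sum a_i=2b+1$. With $u=e^w$, the series is
\[
\prod_iU\Big(\frac{(y_i-1)^2u}{(y_i-u)^2}\Big)^{d_i/2},\qquad
q=\frac{(u-1)u^b}{\prod_i(y_i^{1/2}-y_i^{-1/2}u)^{a_i}} .
\]
For one class $\alpha$ of rank $1$, the argument of $U$ is $(1+qy^{1/2})(1+qy^{-1/2})$. Put $x=(\alpha y)^{1/2}$. Since $\ch(TX-T^*X)=c_3$, the series becomes the plethystic exponential
\[
\big(M(qy^{1/2})M(qy^{-1/2})\big)^{d/2}
=\mathrm{Exp}\Big[\chi\Big(X,\frac{q\,(TX-T^*X)(x-x^{-1})}{(1-qx)(1-qx^{-1})}\Big)\Big].
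\]
This is the compact analogue of Nekrasov's formula \cite{Nek}.

\paragraph{Segre--Verlinde correspondence}
The Verlinde series $V(\alpha;q)$ is defined by the insertion $\det(\alpha^{[n]})\otimes\det(\mO_X^{[n]})^{1/2}$. Here $G=ze^{az}/(1-e^{-z})$, so $V(\alpha;q)=U(e^{-w})^d$. In terms of $v=e^{-w}-1$, the equation $w=qG(w)$ reads $-q=v(1+v)^a$. Hence
\[
V(\alpha;q)=R(\alpha;-q).
\]
A change of orientation multiplies the coefficient of $q^n$ on both sides by the same sign, so this holds for all orientations.

\end{document}
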